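\documentclass[letterpaper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title[A short proof that twists converge]{A short proof that twist coordinates converge under conformal grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque proved that when longer and longer cylinders are grafted into a hyperbolic surface of finite area, the Fenchel-Nielsen twists about them converge. We give a short proof of this theorem, including the value of the limit. It rests on one application of the Ahlfors-Schwarz lemma and one application of Cauchy's theorem.
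\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a Riemann surface whose hyperbolic metric has finite area. Let $E$ be a collection of disjoint simple closed curves in $S$ which are essential, non-peripheral and pairwise non-homotopic, each with a regular analytic parametrization by $\R/\Z$. Given $t\in(\R_{\geq0})^E$, \emph{conformal grafting} opens up each $\alpha\in E$ and inserts a cylinder of circumference $1$ and height $t_\alpha$, attached by the parametrization. We call the result $S_t$. Grafting rays and Strebel rays are examples of such families. We write $t\to\infty^E$ when $\min_\alpha t_\alpha\to\infty$.

Attaching a half-infinite cylinder to each side of each cut gives instead a possibly disconnected surface $S_\infty$, with two new cusps for each curve. Let $X_t$ be the complement in $S_t$ of the central circles of the inserted cylinders. Each half of an inserted cylinder is an initial piece of a half-infinite one, so $X_t$ is also an open subset of $S_\infty$, and these subsets exhaust $S_\infty$ as $t\to\infty^E$. We may therefore compare the hyperbolic metrics $\rho_t$ of $S_t$ and $\rho_\infty$ of $S_\infty$.

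\begin{prop}\label{comparison}
There is a $T>0$ such that $\rho_\infty\leq\rho_t$ on $X_t$ whenever $t_\alpha\geq T$ for all $\alpha\in E$.
\end{prop}

This inequality is the only estimate we need to prove the following theorem of Fortier Bourque \cite[Theorem 1.2]{FB}.

\begin{thm}\label{main}
For each $\alpha\in E$, the Fenchel-Nielsen twist coordinate of $S_t$ about $\alpha$ has a finite limit as $t\to\infty^E$.
\end{thm}

The case of Strebel rays is attributed in \cite{FB} to unpublished work of Judge. Geometric convergence of $S_t$ to $S_\infty$ was known earlier for Strebel rays \cite{Masur} and grafting rays \cite{Hensel}. The proof in \cite{FB} has two long analytic parts. The first shows that the inserted cylinders are hyperbolically long, using the collar lemma, extremal length and a non-squeezing lemma \cite[\S4]{FB}. The second is a Koebe-type distortion theorem for cylinders \cite[\S6]{FB}. We replace the first by Proposition \ref{comparison}. We replace the second by an identity: if $f$ is the lift of an inserted cylinder to the corresponding annular cover, then $f(z)-z$ has the same mean on every horizontal circle. This mean can be computed at a fixed distance from either end, so we never have to estimate $f$ in the middle.

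Several ingredients are borrowed. The description of the limit in Section \ref{angles} and the use of normal families in Section \ref{covers} follow \cite[\S3 and \S5]{FB}. Wolpert \cite{Wolpert} approximated $\rho_t$ in plumbing families by interpolating smoothly between $\rho_\infty$ and the hyperbolic metric of an annulus, and then correcting the curvature. Obitsu and Wolpert \cite{OW} refined this to an expansion whose first correction term is positive, in keeping with Proposition \ref{comparison}. We combine the same two kinds of metric by taking their maximum, so that no correction is needed. Gluing metrics in this way is a classical device of Ahlfors \cite{Ahlfors} and Heins \cite{Heins}; see \cite[\S4]{KR}.

The next two sections fix notation and identify the limit, and the remaining three contain the proof. No result of \cite{FB} is assumed.

\section{Seams and twists}\label{seams}

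We recall some standard facts about Fenchel-Nielsen coordinates; see \cite[Chapter 3]{Buser} and \cite[\S7.6]{Hubbard}. Extend $E$ to a pants decomposition $F$ of $S$. Then $F$ is a pants decomposition of $S_t$, and $F\setminus E$ is one of $S_\infty$. In each of these surfaces, straightening the curves produces hyperbolic pairs of pants.

A simple arc $\delta$ joining two different ends of a component of $S\setminus F$ straightens to a \emph{seam}, a geodesic which at each end either meets the boundary orthogonally or runs out a cusp. The seam can be read off from the deck group. Take a basepoint on $\delta$, and consider the two loops that follow $\delta$ to one of its ends, go around that end, and return. The seam is the projection of the common perpendicular to the axes of the two corresponding deck transformations. Here the axis of a parabolic transformation means its fixed point.

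Fix $\alpha\in E$, and call its left and right sides $\alpha^+$ and $\alpha^-$. Choose arcs $\delta^\pm$ as above, starting from $\alpha^\pm$. They determine seams $\eta_t^\pm$ in $S_t$ and $\eta^\pm$ in $S_\infty$. The \emph{half-twist} $\theta^\alpha(S_t)\in\R/\frac12\Z$ is the signed distance from the foot of $\eta_t^-$ to the foot of $\eta_t^+$ along the closed geodesic homotopic to $\alpha$, divided by the length of that geodesic. The other choice of $\delta^+$ or $\delta^-$ moves a foot by half a turn, so it gives the same half-twist. The \emph{twist coordinate} is a continuous lift of $\theta^\alpha$ to a real-valued function on Teichm\"uller space.

\section{Angles at the cusps}\label{angles}

We use the coordinate $z=x+iy\in\Co/\Z$ on all cylinders. In $S_t$, the cylinder $\{0\leq y\leq t_\alpha\}$ is attached by identifying $x$ with $\alpha^-(x)$ and $x+it_\alpha$ with $\alpha^+(x)$. In $S_\infty$, the cylinders $C^-=\{y\geq0\}$ and $C^+=\{y\leq0\}$ are attached by identifying $x$ with $\alpha^-(x)$ and $\alpha^+(x)$ respectively. The inclusion $X_t\subset S_\infty$ is given by $z\mapsto z$ on the lower half of the finite cylinder and by $z\mapsto z-it_\alpha$ on the upper half. Since $\alpha$ is analytic, $z$ extends as a holomorphic coordinate across the attaching circles.

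Reversing the parametrization of $\alpha$ exchanges its two sides. It replaces $z$ by $-z$ on $C^\pm$ and by $it_\alpha-z$ on the finite cylinder. It will therefore be enough to study the side $\alpha^-$.

Let $Y$ be the component of $S_\infty$ containing $C^-$, and let $\Hy$ be the upper half-plane. Choose a holomorphic universal covering $p:\Hy\to Y$ so that the cusp of $C^-$ corresponds to the deck transformation $a(w)=w+1$, and so that $\eta^-$ lifts to a ray in the imaginary axis going to $\infty$.

\begin{lem}\label{cusp}
The inclusion of the interior of $C^-$ in $Y$ lifts to a map $\varphi:\Hy\to\Hy$ of the form
$$\varphi(z)=z+k(e^{2\pi iz}),$$
where $k$ is holomorphic in the unit disk. The $x$-coordinate of $\eta^-$ tends to $\theta_\infty^-:=-\re k(0)\in\R/\Z$ as this seam runs out the cusp.
\end{lem}

\begin{proof}
The interior of $C^-$ and the cover $\Hy/\langle a\rangle$ of $Y$ are punctured unit disks, with coordinates $q=e^{2\pi iz}$ and $e^{2\pi iw}$. The inclusion lifts to a conformal embedding of the first into the second, which is a homotopy equivalence. Its singularity at $0$ is removable, and the extension has a simple zero there and no other zero. So the embedding has the form $q\mapsto qe^{2\pi ik(q)}$, which gives the formula for $\varphi$. Its image contains a punctured neighborhood of $0$. Far out along $\eta^-$ we thus have $\re\varphi(z)=0$, that is, $x=-\re k(e^{2\pi iz})$, with $y\to\infty$.
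\end{proof}

By symmetry, the $x$-coordinate of $\eta^+$ in $C^+$ has a limit $\theta_\infty^+\in\R/\Z$. We will prove Theorem \ref{main} together with the following refinement, which is \cite[Theorem 3.2]{FB}.

\begin{thm}\label{precise}
As $t\to\infty^E$, we have $\theta^\alpha(S_t)\to\theta_\infty^+-\theta_\infty^-$ in $\R/\frac12\Z$.
\end{thm}

\section{The grafted metric dominates the cusped metric}

We use the following form of the Ahlfors-Schwarz lemma \cite{Ahlfors}, whose proof we recall.

\begin{lem}\label{ahlfors}
Let $\mu$ be a conformal metric on a hyperbolic Riemann surface. If $\mu$ is locally the maximum of finitely many smooth conformal metrics of curvature $-1$, then $\mu$ is at most the hyperbolic metric.
\end{lem}

\begin{proof}
Lift $\mu$ to the unit disk, and let $\lambda$ be the hyperbolic metric of a concentric disk of radius $r<1$. The ratio $\mu/\lambda$ tends to $0$ at the boundary of this disk, so it has a maximum at some $z_0$. One of the smooth metrics, say $\nu$, satisfies $\nu\leq\mu$ near $z_0$ with equality at $z_0$. Hence $0\geq\Delta\log(\nu/\lambda)=\nu^2-\lambda^2$ at $z_0$, and so $\mu\leq\lambda$ everywhere. Now let $r\to1$.
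\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
On the cylinders, we identify metrics with their densities in the coordinate $z$. Choose $K>0$ such that $\rho_\infty>\pi/(2K)$ on the boundary circles of all the half-infinite cylinders, and put $T=4K$.

Consider an inserted cylinder of height $\tau\geq T$. Let $L=\tau+2K$, and let
$$\sigma=\frac{\pi/L}{\sin\bigl(\pi(y+K)/L\bigr)}\qquad(0\leq y\leq\tau)$$
be the restriction of the hyperbolic metric of the longer cylinder $\{-K<y<\tau+K\}$.

At $y=0$ and $y=\tau$, the inequality $\sin s\geq2s/\pi$ on $[0,\pi/2]$ gives $\sigma\leq\pi/(2K)$. Thus $\sigma<\rho_\infty$ near both boundary circles.

The Schwarz lemma, applied to the inclusions of the half-infinite cylinders in $S_\infty$, gives $\rho_\infty\leq1/\min(y,\tau-y)$ on the two halves of our cylinder. This bound tends to $2/\tau$ at the central circle, whereas
$$\sigma\geq\frac{\pi}{L}\geq\frac{2\pi}{3\tau}>\frac2\tau.$$
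Thus $\sigma>\rho_\infty$ near the central circle, on both sides of it.

Define $\mu$ on $S_t$ to be $\rho_\infty$ outside the inserted cylinders, $\max(\rho_\infty,\sigma)$ on their halves, and $\sigma$ on their central circles. Then $\mu=\rho_\infty$ near the boundary circles and $\mu=\sigma$ near the central ones. Lemma \ref{ahlfors} therefore applies, and $\rho_\infty\leq\mu\leq\rho_t$ on $X_t$.
\end{proof}

\section{Convergence of covers}\label{covers}

From now on all entries of $t$ are large, and all limits are taken as $t\to\infty^E$.

\subsection*{The universal cover}

The inclusion $X_t\cap Y\subset Y$ is a homotopy equivalence, so $D_t=p^{-1}(X_t)$ is connected and simply connected. These domains exhaust $\Hy$. Given a holomorphic universal covering $p_t:\Hy\to S_t$, the map $p:D_t\to X_t\subset S_t$ lifts to a holomorphic map $h_t:D_t\to\Hy$. We choose $p_t$ and the lift so that $h_t(i)=i$ and $h_t'(i)>0$.

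For each deck transformation $\gamma$ of $p$, the map $h_t\circ\gamma$ is another lift. Hence
$$h_t\circ\gamma=\gamma_t\circ h_t$$
for a deck transformation $\gamma_t$ of $p_t$. A loop in $X_t$ that represents $\gamma$ in $Y$ represents $\gamma_t$ in $S_t$.

\begin{lem}\label{universal}
We have $h_t\to\id$ locally uniformly on $\Hy$, and $\gamma_t\to\gamma$ for every $\gamma$.
\end{lem}

\begin{proof}
The number $h_t'(i)$ is the value of $\rho_t/\rho_\infty$ at $p(i)$, so it is at least $1$ by Proposition \ref{comparison}. By Montel's theorem, every sequence $t\to\infty^E$ has a subsequence along which $h_t$ converges to a holomorphic map $h:\Hy\to\Hy$ with $h(i)=i$ and $h'(i)\geq1$. The Schwarz lemma forces $h=\id$. It now follows from $h_t\circ\gamma=\gamma_t\circ h_t$ that $\gamma_t(i)\to\gamma(i)$ and $\gamma_t'(i)\to\gamma'(i)$, so $\gamma_t\to\gamma$.
\end{proof}

\subsection*{The annular cover}

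Let $b$ be the deck transformation of $p$ at the other end of our lift of $\eta^-$, as in Section \ref{seams}. That lift lies in the imaginary axis, so the fixed points of $b$ are $r$ and $-r$ for some $r\geq0$. The loops that define $a$ and $b$ lie in $X_t$. Therefore $a_t$ represents $\alpha$ and is hyperbolic, and the common perpendicular to the axes of $a_t$ and $b_t$ is a lift of $\eta_t^-$.

\begin{lem}\label{annular}
There are conformal maps $u_t$ from $\Hy$ onto horizontal strips such that
\begin{enumerate}
\item $u_t\circ a_t=u_t+1$;
\item $u_t$ sends the above lift of $\eta_t^-$ into the imaginary axis;
\item $u_t\to\id$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_t$ be the translation length of $a_t$, and let $\xi_t$ and $\zeta_t$ be its repelling and attracting fixed points. Let $r_t$ and $s_t$ be the fixed points of $b_t$, which coincide if $b_t$ is parabolic. By Lemma \ref{universal}, $\xi_t$ and $\zeta_t$ tend to $\infty$, while $\{r_t,s_t\}\to\{r,-r\}$. The function
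$$u_t(w)=\frac1{\ell_t}\log\frac{w-\xi_t}{w-\zeta_t}+\text{constant}$$
maps $\Hy$ onto a horizontal strip and satisfies (1). (If a fixed point equals $\infty$, omit its factor.) It extends holomorphically to the disk $|w|<\min(|\xi_t|,|\zeta_t|)$, and we choose the constant so that $u_t(r_t)+u_t(s_t)=0$. Its derivative is
$$u_t'(w)=\frac{c_t}{(1-w/\xi_t)(1-w/\zeta_t)}$$
for some $c_t\in\R$.

The denominator tends to $1$ locally uniformly on $\Co$. By (1), the integral of $u_t'$ from $i$ to $a_t(i)$ equals $1$, and $a_t(i)\to i+1$. Hence $c_t\to1$ and $u_t'\to1$. Since $r_t+s_t\to0$, our choice of constant gives (3).

The numbers $u_t(r_t)$ and $u_t(s_t)$ have a real difference and sum to $0$, so they are real and opposite. Reflection in the imaginary axis is an isometry of the strip which exchanges these two boundary points. It also preserves the midline, which is the image of the axis of $a_t$. So its fixed line contains the common perpendicular to the images of the two axes, and (2) follows.
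\end{proof}

\section{Convergence of twists}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $C_t=\{0<y<t_\alpha\}$ be the open cylinder inserted along $\alpha$, let $A_t\to S_t$ be the cover corresponding to $\pi_1(C_t)$, and let $f_t:C_t\to A_t$ be the lift of the inclusion. Realize $A_t$ conformally as a horizontal cylinder in $\Co/\Z$ in such a way that $f_t$ has degree $1$. This realization is unique up to translation. The central circle of $A_t$ is its closed geodesic, along which $x$ is proportional to arclength, and the geodesics orthogonal to it are vertical. The seams $\eta_t^\pm$ thus lift to vertical segments with $x$-coordinates $x_t^\pm\in\R/\Z$, and
\begin{equation}\label{twist}
\theta^\alpha(S_t)=x_t^+-x_t^-\pmod{\tfrac12}.
\end{equation}

As $f_t$ has degree $1$, the difference $f_t(z)-z$ lifts to a holomorphic function $C_t\to\Co$, unique up to adding an integer. By Cauchy's theorem,
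$$m_t=\re\int_0^1\bigl(f_t(x+iy)-(x+iy)\bigr)\,dx\ \in\R/\Z$$
does not depend on $y\in(0,t_\alpha)$. We claim that
\begin{equation}\label{claim}
x_t^--m_t\to\theta_\infty^-\qquad\text{and}\qquad x_t^+-m_t\to\theta_\infty^+.
\end{equation}

Translating $A_t$ does not change $x_t^--m_t$. To prove the first limit we may therefore use $u_t$ as the coordinate on $A_t=\Hy/\langle a_t\rangle$. Then $x_t^-=0$ by Lemma \ref{annular}(2), and $f_t=u_t\circ h_t\circ\varphi$ modulo $\Z$ on the lower half of $C_t$. By Lemmas \ref{universal} and \ref{annular}(3), this composition tends to $\varphi$ uniformly on the segment $[i,1+i]$. Computing $m_t$ at height $y=1$, we obtain from Lemma \ref{cusp} and the mean value property that
$$m_t\to\re\int_0^1k\bigl(e^{2\pi i(x+i)}\bigr)\,dx=\re k(0)=-\theta_\infty^-.$$

For the second limit, reverse the parametrization of $\alpha$. This replaces $z$ by $it_\alpha-z$ on $C_t$ and negates the coordinate on $A_t$. Because $m_t$ can be computed at any height, it is replaced by $-m_t$. The roles of $x_t^-$ and $\theta_\infty^-$ are now played by $-x_t^+$ and $-\theta_\infty^+$, so the first limit becomes the second.

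Subtracting the two limits in \eqref{claim} cancels $m_t$, and \eqref{twist} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $t$ and $t'$ have positive entries, stretching the inserted cylinders vertically gives a map $S_t\to S_{t'}$ which respects the markings and whose quasiconformal dilatation tends to $1$ as $t'\to t$. So the twist coordinate of $S_t$ is continuous in $t$. By Theorem \ref{precise}, for large $R$ the map $t\mapsto\theta^\alpha(S_t)$ sends the connected set $[R,\infty)^E$ into a short arc around $\theta_\infty^+-\theta_\infty^-$. On this set the twist coordinate stays in a single lift of that arc to $\R$, and hence it converges too.
\end{proof}

\end{document}
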